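\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\OO{\mathcal O}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\BM{\mathrm{BM}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maximality of singular moduli spaces]{Maximality of singular moduli spaces\\of vector bundles on real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

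\begin{abstract}
  Brugall\'e and Schaffhauser proved that moduli spaces of vector bundles
  on an M-curve are maximal real varieties if rank and degree are coprime.
  We study the non-coprime case for bundles with fixed determinant.
  In rank two, even degree and genus at least three, the moduli space is maximal
  if and only if the curve is an M-curve and the determinant is the square of a real line bundle.
  If rank and degree are divisible by four and the genus is at least four,
  then it is never maximal.
\end{abstract}

\maketitle

\section{Statement of the results}

Let \(Z\) be a complex algebraic variety, and write \(b(Z)\) for the sum of its \(\Z_{2}\)-Betti numbers.
Any anti-holomorphic involution~\(\sigma\) of~\(Z\) satisfies the Smith--Thom inequality
\begin{equation}
  b(Z^{\sigma})\le b(Z),
\end{equation}
and \(Z\) is said to be \emph{maximal} if both sides agree.
We use the same word for involutions of other spaces.

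Throughout, \(C\) is a compact connected Riemann surface of genus~\(g\ge2\)
with an anti-holomorphic involution~\(\sigma\) that has fixed points.
It is maximal, or an \emph{M-curve}, if \(C^{\sigma}\) consists of \(g+1\)~circles.
A holomorphic line bundle~\(\Lambda\) on~\(C\) is \emph{real} if \(\sigma^{*}\bar\Lambda\cong\Lambda\).
In this case \(E\mapsto\sigma^{*}\bar E\) is an anti-holomorphic involution
of the moduli space~\(M(r,\Lambda)\) of semistable bundles of rank~\(r\) and determinant~\(\Lambda\).
We write \(d\) for the degree of~\(\Lambda\).

Assume that \(r\) and~\(d\) are coprime, so that \(M(r,\Lambda)\) is smooth.
Brugall\'e--Schaffhauser~\cite{BS} have shown that \(M(r,\Lambda)\) is then maximal
for every M-curve and every real~\(\Lambda\).
Their proof builds on the Betti number computations of Liu--Schaffhauser~\cite{LS}, who had treated rank two,
see also Baird~\cite{Baird}.
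An approach through equivariant cohomology was later found by Fu~\cite{Fu}.

Much less is known without coprimality. The moduli spaces are then usually singular,
and their real points need not come from real bundles.
Schaffhauser--Scognamiglio~\cite{SS} have recently counted the connected components of the real locus
(for varying determinant). To our knowledge, maximality has not been decided for any of these singular spaces.
The purpose of this note is to settle the problem for~\(M(2,\Lambda)\)
and to show that in general the coprimality assumption cannot be removed.

\begin{theorem}
  \label{thm:ranktwo}
  Let \(g\ge3\), and let \(\Lambda\) be a real line bundle of even degree.
  Then \(M(2,\Lambda)\) is maximal if and only if
  \(C\) is an M-curve and \(\Lambda\) is the square of a real line bundle.
\end{theorem}

\begin{corollary}
  \label{thm:betti}
  If \(C\) is an M-curve and \(\Lambda\) the square of a real line bundle, then
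  \begin{equation*}
    b\bigl(M(2,\Lambda)^{\sigma}\bigr)=(g^{2}-2g+4)\,2^{2g-1}-(2g+1)\binom{2g}{g}+2.
  \end{equation*}
\end{corollary}

The necessity in Theorem~\ref{thm:ranktwo} comes from an obstruction that exists in every even rank.

\begin{theorem}
  \label{thm:roots}
  Let \(q=2\) and \(g\ge3\), or \(q=4\) and \(g\ge4\).
  Let \(\Lambda\) be real, and assume that \(q\) divides \(r\) and~\(d\).
  If some \(q\)-th root of~\(\Lambda\) is not real,
  then \(\sigma\) acts non-trivially on~\(H_{*}(M(r,\Lambda);\Z_{2})\),
  and \(M(r,\Lambda)\) is not maximal.
\end{theorem}

\begin{corollary}
  \label{thm:never}
  If \(g\ge4\) and both \(r\) and~\(d\) are divisible by~\(4\), then \(M(r,\Lambda)\) is not maximal.
\end{corollary}

\begin{example}
  Let \(C\) be an M-curve. The real line bundles of degree~\(0\) form
  a group~\((S^{1})^{g}\times(\Z_{2})^{g}\), see~\cite{GH}, and the squares are its identity component.
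  All the corresponding spaces~\(M(2,\Lambda)\) are isomorphic as complex varieties.
  For \(g\ge3\), exactly one of the \(2^{g}\)~components leads to a maximal real structure.
  Its real locus has Betti sum~\(86\) if \(g=3\).

  For \(g=2\) one has \(M(2,\Lambda)\cong\CP^{3}\) by~\cite{NR}.
  The point~\(\OO\oplus\Lambda\) is real, so the real locus is \(\RP^{3}\) for every~\(\Lambda\).
  This agrees with Corollary~\ref{thm:betti}, which gives the value~\(4\).
  It also shows that the bound on the genus in Theorem~\ref{thm:ranktwo} is needed.
\end{example}

Our results do not give a full classification in higher rank.
The following are the first cases that we leave open.

\begin{question}
  Let \(C\) be an M-curve. Is \(M(3,\OO)\) maximal?
  What about the moduli space of bundles of rank~\(2\) and degree~\(0\) with varying determinant?
\end{question}

\section{Proofs}

The proof of Theorem~\ref{thm:ranktwo} does not rely on a description of the real locus.
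We embed the stable part of~\(M(2,\OO)\) into a manifold
in such a way that the complement has the cohomology of the smooth moduli space of odd degree.
This setup goes back to Newstead~\cite{Newstead}.
The main point is that all relations among certain classes on the smooth moduli space
lift to equivariant cohomology.

From now on all (co)homology has coefficients in~\(\Z_{2}\).
If \(\sigma\) is an involution of a space~\(Z\), then the Borel cohomology~\(H_{\sigma}^{*}(Z)\)
is a module over~\(H^{*}(\RP^{\infty})=\Z_{2}[\rho]\).
By the Gysin sequence, the kernel of the restriction \(H_{\sigma}^{*}(Z)\to H^{*}(Z)\) is \(\rho\,H_{\sigma}^{*}(Z)\),
and the restriction is onto if and only if multiplication by~\(\rho\) is injective.
We say that a class \emph{extends} if it lies in the image.
Together with~\cite[Prop.~III.4.16]{tomDieck} this gives the following criterion.
It applies in particular to semialgebraic sets with a semialgebraic involution.

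\begin{proposition}
  \label{thm:criterion}
  For a finite-dimensional \(\Z_{2}\)-CW complex~\(Z\) with \(b(Z)<\infty\), the following are equivalent:
  \(Z\) is maximal; all classes in~\(H^{*}(Z)\) extend; multiplication by~\(\rho\) is injective on~\(H_{\sigma}^{*}(Z)\).
  They imply that \(\sigma\) acts trivially on~\(H_{*}(Z)\).
\end{proposition}

Let \(G=SO(3)\) act on \(Y_{g}=SU(2)^{2g}\) by conjugation, where \(g\ge1\).
We write points of~\(Y_{g}\) as \((A_{1},B_{1},\dots,A_{g},B_{g})\) and call \((A_{i},B_{i})\) the \(i\)-th \emph{handle}.
Setting \(A_{i}'=B_{i}^{-1}A_{i}B_{i}\), we define an involution of~\(Y_{g}\) and a map \(\mu\colon Y_{g}\to SU(2)\) by
\begin{equation}
  \label{eq:model}
  \sigma(A_{i},B_{i})=(A_{i}',B_{i}^{-1}),
  \qquad
  \mu=A_{1}\cdots A_{g}\,(A_{1}'\cdots A_{g}')^{-1}.
\end{equation}
Then \(\Gamma=G\times\langle\sigma\rangle\) acts on~\(Y_{g}\), and \(\mu\circ\sigma\) is the pointwise inverse of~\(\mu\). Put
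\begin{equation}
  X=Y_{g}/G,\qquad M=\mu^{-1}(1)/G,\qquad N_{g}=\mu^{-1}(-1)/G.
\end{equation}
Let \(K\subset M\) be the image of the commuting tuples, and let \(X^{s}=X\setminus K\) and \(M^{s}=M\setminus K\).

These formulas describe an M-curve~\(C\) of genus~\(g\).
Such a curve is the double of a disc with \(g\)~holes.
Choose a base point and another point~\(p\) on the outer boundary circle,
and join the base point to the holes by arcs~\(\lambda_{1},\dots,\lambda_{g}\) that are otherwise disjoint.
Let \(a_{i}\) be the loop that follows \(\lambda_{i}\), encircles the \(i\)-th hole and returns,
and let \(b_{i}=\lambda_{i}\,\sigma(\lambda_{i})^{-1}\).
These loops freely generate \(\pi_{1}(C\setminus p)\), and \(\sigma\) acts on them as in~\eqref{eq:model}.
With the natural ordering and orientations, the word~\(\mu\) is a loop around~\(p\).
The Narasimhan--Seshadri theorem~\cite{NS} therefore gives homeomorphisms
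\begin{equation}
  M\approx M(2,\OO),\qquad N_{g}\approx M(2,\OO(p)).
\end{equation}
They respect the involutions because complex conjugation is an inner automorphism of~\(SU(2)\).
In particular, \(N_{g}\) is maximal by~\cite{BS}. The space~\(N_{1}\) is a point.

On the set of non-commuting tuples the group~\(G\) acts freely and \(\mu\) is a submersion, see~\cite{Newstead}.
Hence \(X^{s}\) is a manifold of dimension~\(6g-3\), and \(M^{s}\) and~\(N_{g}\) are closed submanifolds of codimension~\(3\).
Being proper, \(\mu\) is a fibre bundle over the contractible space~\(SU(2)\setminus1\). Consequently,
\begin{equation}
  \label{eq:retract}
  \{\mu=-1\}\hookrightarrow\{\mu\ne1\}
  \quad\text{induces isomorphisms in \(H_{G}^{*}\) and \(H_{\Gamma}^{*}\).}
\end{equation}
In other words, \(N_{g}\hookrightarrow X\setminus M\) induces isomorphisms in~\(H^{*}\) and~\(H_{\sigma}^{*}\).

We write \(H^{*}(BG)=\Z_{2}[\alpha,w]\), where \(\alpha\) and~\(w\) are the second and third Stiefel--Whitney classes.
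Let \(x_{i}\),~\(y_{i}\in H_{G}^{3}(Y_{g})\) be the classes dual to the submanifolds \(\{A_{i}=1\}\) and~\(\{B_{i}=1\}\),
and let \(z_{i}=x_{i}y_{i}\).
Note that \(x_{i}\) restricts to the Euler class~\(w\) on~\(\{A_{i}=1\}\), so that \(x_{i}^{2}=wx_{i}\), and similarly for~\(y_{i}\).
By Leray--Hirsch, the square-free monomials in the \(x_{i}\) and~\(y_{i}\) form a basis of~\(H_{G}^{*}(Y_{g})\) over~\(H^{*}(BG)\). Thus
\begin{equation}
  \label{eq:exterior}
  H_{G}^{*}(Y_{g})/(w)=\Z_{2}[\alpha]\otimes{\textstyle\bigwedge}(x_{1},y_{1},\dots,x_{g},y_{g}).
\end{equation}
Since the submanifolds above are \(\Gamma\)-stable, the restriction \(H_{\Gamma}^{*}(Y_{g})\to H_{G}^{*}(Y_{g})\) is onto.

\begin{lemma}
  \label{thm:cells}
  The map \(H_{G}^{*}(Y_{g})\to H^{*}(X^{s})\) is onto.
  Moreover, \(b(X^{s})=g(2g-1)\,4^{g-1}\), and the Borel--Moore homology~\(H_{j}^{\BM}(X^{s})\) vanishes for~\(j\le2\).
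\end{lemma}

\begin{proof}
  Write the points of~\(Y_{g}\) as \(u=(u_{1},\dots,u_{n})\) with \(n=2g\), and identify \(SU(2)\) with the unit quaternions.
  Let \(T\) be the circle of unit complex numbers.
  To a non-commuting tuple we assign the following data:
  the first index~\(k\) with \(u_{k}\ne\pm1\), the signs \(u_{1},\dots,u_{k-1}\),
  the first index~\(l\) such that \(u_{l}\) does not commute with~\(u_{k}\),
  and the set~\(J\) of all~\(j>k\) with \(u_{j}=1\).
  The orbit of~\(u\) contains a unique tuple with \(u_{k}=e^{\mathbf i\theta}\), \(0<\theta<\pi\),
  and \(u_{l}=\zeta+t\mathbf j\), \(\zeta\in\C\), \(t>0\).
  Here \(\zeta\) ranges over an open disc. For \(j\notin J\), the entry~\(u_{j}\) ranges
  over~\(T\setminus1\) if \(k<j<l\) and over~\(SU(2)\setminus1\) if \(j>l\).
  So the orbits with given data form an open cell of dimension at least~\(3\), and there are \(\binom n2\,2^{n-2}\) cells.

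  Order the triples~\((k,l,|J|)\) lexicographically.
  The cells whose triple is at least a given one form a closed subset of~\(X^{s}\),
  and each layer of this filtration is a topological disjoint union of cells.

  Fix a cell~\(e\). Let \(W\) be the space of pairs~\((T',u)\), where \(T'\) is a maximal torus of~\(SU(2)\)
  and \(u\in Y_{g}\) has the prescribed signs for~\(j<k\) and satisfies \(u_{j}=1\) for~\(j\in J\) and \(u_{j}\in T'\) for~\(k\le j<l\).
  This is a closed \(G\)-manifold, fibred over~\(\RP^{2}\).
  Let \(f\colon W\to Y_{g}\) be the projection and \(W^{s}\) the inverse image of the non-commuting tuples.
  The proper map \(W^{s}/G\to X^{s}\) takes values in the filtration step of~\(e\).
  Over the layer of~\(e\) it is a homeomorphism onto~\(e\) because \(u_{k}\) determines~\(T'\) there.
  Hence the fundamental class of each cell lifts to the Borel--Moore homology of its filtration step.
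  It follows that all connecting homomorphisms vanish
  and that the images of the classes~\([W^{s}/G]\) form a basis of~\(H_{*}^{\BM}(X^{s})\).
  Their Poincar\'e duals are the restrictions of the Gysin classes \(f_{!}(1)\in H_{G}^{*}(Y_{g})\).
\end{proof}

\begin{lemma}
  \label{thm:kummer}
  We have \(b(K)=(g-1)\,4^{g}+2\), \(H^{1}(M)=0\) and \(H^{2}(M)=\Z_{2}\).
  The restriction \(H^{j}(M)\to H^{j}(K)\) is injective for~\(j=2\) and zero for~\(j\ge3\).
\end{lemma}

\begin{proof}
  We keep the notation of the previous proof. Then \(K=T^{n}/\pm\), where \(\pm\) denotes simultaneous inversion.
  Let \(F\subset K\) be the set of the \(4^{g}\)~central tuples.
  The index~\(k\), the signs and the set~\(J\) decompose \(K\setminus F\) into \(g\,4^{g}\)~open cells.
  The closure of such a cell in~\(K\) is a copy~\(K_{L}\) of~\(T^{L}/\pm\), where \(L=\{k,\dots,n\}\setminus J\)
  and the other entries are fixed signs.
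  As before, the classes of the manifolds~\(K_{L}\setminus F\) form a basis of~\(H_{*}^{\BM}(K\setminus F)=H_{*}(K,F)\).
  Exactly \(4^{g}-1\) of them have dimension~\(1\). As \(K\) is connected, we get \(H_{1}(K)=0\),
  and the fundamental classes~\([K_{L}]\) with \(|L|\ge2\) form a basis of~\(\tilde H_{*}(K)\). This gives \(b(K)\).

  Split \(L\) into non-empty sets \(L_{1}\) and~\(L_{2}\).
  Let \(f_{t}\colon K_{L}\to X\) rotate the entries in~\(L_{1}\) by the angle~\(t\) about the \(\mathbf j\)-axis.
  This is well-defined because conjugation by~\(\mathbf j\) inverts both \(T\) and the rotated circle.
  For \(t=\pi/2\), conjugation by~\(\mathbf i\) fixes \(T\) and inverts the rotated circle.
  So \(f_{\pi/2}\) factors through the map \(K_{L}\to(T^{L_{1}}/\pm)\times(T^{L_{2}}/\pm)\),
  which is generically two-to-one and therefore annihilates~\([K_{L}]\).
  Hence \([K_{L}]\) vanishes in~\(H_{*}(X)\).
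  If \(|L|\ge3\), we can choose the splitting such that no handle meets both \(L_{1}\) and~\(L_{2}\).
  Then each handle remains a commuting pair, and the homotopy stays in~\(M\). This proves the claim for~\(j\ge3\).

  By Lemma~\ref{thm:cells}, \(H_{j}(K)\to H_{j}(X)\) is onto for~\(j\le2\). Thus \(H_{1}(X)=H_{2}(X)=0\).
  From~\eqref{eq:retract} and Poincar\'e duality we get \(H^{j}(X,M)\cong H^{j-3}(N_{g})\).
  Since \(N_{g}\) is connected, \(H^{1}(M)=0\) and \(\dim H^{2}(M)\le1\).
  Equality holds because \(M\) is a projective variety of positive dimension.
  Finally, consider the exact sequence
  \begin{equation}
    0=H_{c}^{2}(X^{s})\to H^{2}(M,K)\to H_{c}^{3}(X\setminus M)\to H_{c}^{3}(X^{s}).
  \end{equation}
  Its last map is dual to \(H^{6g-6}(X^{s})\to H^{6g-6}(N_{g})\),
  which is onto because \(z_{2}\cdots z_{g}\) restricts to the class of the point~\(N_{1}\subset N_{g}\).
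  Hence \(H^{2}(M,K)=0\).
\end{proof}

We now determine the relations among \(\alpha\),~\(x_{i}\) and~\(y_{i}\) in~\(H^{*}(N_{g})\).
Partition \(\{1,\dots,g\}\) into blocks of size one or two.
Choose one of the factors \(\alpha\),~\(x_{i}\),~\(y_{i}\) for each block~\(\{i\}\),
and the factor~\(z_{i}+z_{j}\) for each block~\(\{i,j\}\).
We call the product of these factors a \emph{block product}.
Let \(I_{g}\subset H_{G}^{*}(Y_{g})\) be the ideal generated by~\(w\) and all block products.

\begin{lemma}
  \label{thm:lift}
  Every element of~\(I_{g}\) is the restriction of a class in~\(H_{\Gamma}^{*}(Y_{g})\)
  that maps to zero in~\(H_{\sigma}^{*}(N_{g})\).
\end{lemma}

\begin{proof}
  The elements with this property form an ideal~\(I_{g}'\).
  Let \(\Gamma\) act on~\(SU(2)\) by conjugation and inversion.
  The pull-back under~\(\mu\) of the equivariant class of the point~\(1\) vanishes on~\(\{\mu=-1\}\).
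  Its image in~\(H_{G}^{3}(Y_{g})\) is \(w\),
  because \(\mu\) is constantly equal to~\(1\) on each of the \(2g\)~factors of~\(Y_{g}\). So \(w\in I_{g}'\).

  Next, \(\alpha\),~\(x_{1}\) and~\(y_{1}\) lie in~\(I_{1}'\).
  Indeed, \(H_{\sigma}^{*}(N_{1})=\Z_{2}[\rho]\), so that any extension can be corrected by a power of~\(\rho\).

  We claim that \(z_{1}+z_{2}\in I_{2}'\).
  Each of the two submanifolds \(\{A_{i}=B_{i}=1\}\) is transverse to~\(\{\mu=-1\}\) and cuts out one point of~\(N_{2}\).
  These points have the same class in~\(H_{\sigma}^{*}(N_{2})\) if they can be joined by a path of fixed points.
  For imaginary unit quaternions \(v_{1}\),~\(v_{2}\) and real numbers \(\theta_{1}\),~\(\theta_{2}\), consider the tuple
  \begin{equation}
    A_{i}=\exp(\theta_{i}v_{i}),\qquad B_{i}=v_{i}\,\mathbf j^{-1}.
  \end{equation}
  On it \(\sigma\) acts as conjugation by~\(\mathbf j\), and \(\mu=-1\) if \(A_{1}A_{2}=\mathbf i\).
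  Start with \((\theta_{1},v_{1})=(0,\mathbf j)\) and \((\theta_{2},v_{2})=(\pi/2,\mathbf i)\).
  Move \(v_{1}\) to~\(\mathbf i\), then increase \(\theta_{1}\) to~\(\pi/2\) while keeping \(\theta_{1}+\theta_{2}=\pi/2\),
  and then move \(v_{2}\) to~\(\mathbf j\). This is the required path.

  Now take a block product all of whose blocks are intervals.
  By the cases just treated and~\eqref{eq:retract}, each factor extends to a \(\Gamma\)-equivariant class
  that vanishes on the open set where \(\prod A_{i}\ne\prod A_{i}'\), the products being taken over the block.
  The product of these classes vanishes on the union of these open sets, which contains \(\{\mu\ne1\}\).
  So the block product lies in~\(I_{g}'\).

  To pass to arbitrary blocks, we use the diffeomorphism of~\(Y_{g}\) given on two adjacent handles by
  \begin{equation}
    (A_{i},B_{i},A_{i+1},B_{i+1})\mapsto
    \bigl(A_{i}A_{i+1}A_{i}^{-1},\,A_{i}B_{i+1}(A_{i}')^{-1},\,A_{i},\,B_{i}\bigr).
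  \end{equation}
  It commutes with~\(\Gamma\) and preserves~\(\mu\), hence also~\(I_{g}'\).
  On \(H^{3}(Y_{g})=H_{G}^{3}(Y_{g})/\Z_{2}w\) it interchanges \(x_{i}\) with~\(x_{i+1}\) and \(y_{i}\) with~\(y_{i+1}\).
  Therefore \(I_{g}'/(w)\) is stable under all permutations of the handles.
\end{proof}

The next lemma is a mod~\(2\) form of a classical fact about designs due to Graver--Jurkat~\cite{GJ}.
We include the short proof.

\begin{lemma}
  \label{thm:design}
  Let \(k\ge0\), \(t\ge-1\) and \(k+t\le h\).
  Let \(V(h,k,t)\) be the space of square-free forms of degree~\(k\) in~\(\Z_{2}[z_{1},\dots,z_{h}]\)
  that vanish at all points of~\(\{0,1\}^{h}\) with at most \(t\)~zero coordinates.
  Then \(V(h,k,t)\) is spanned by the products of \(t+1\)~binomials~\(z_{i}+z_{j}\) and \(k-t-1\)~variables
  in which all indices are distinct.
  Its codimension in the space of square-free forms of degree~\(k\) is \(\binom{h}{\min(k,t)}\).
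\end{lemma}

\begin{proof}
  Such products clearly lie in~\(V(h,k,t)\). The case~\(t=-1\) is trivial.
  If \(t\ge0\) and either \(k=0\) or \(k+t=h\), then \(V(h,k,t)=0\), as claimed.
  Otherwise we use induction on~\(h\). Writing \(f=z_{h}f'+f''\) with \(f'\),~\(f''\) independent of~\(z_{h}\), we obtain a map
  \begin{equation}
    V(h,k,t)\to V(h-1,k-1,t-1),\qquad f\mapsto f',
  \end{equation}
  with kernel~\(V(h-1,k,t)\).
  A spanning product~\(P\) of the target involves \(k+t-1\le h-2\) variables, so it misses some~\(z_{j}\) with~\(j<h\).
  It is then the image of~\((z_{h}+z_{j})P\).
  This proves the first claim, and the second follows from Pascal's rule.
\end{proof}

The following result contains the theorem of Scaduto--Stoffregen~\cite{ScSt}
that \(\alpha\in H^{2}(N_{g})\) has nilpotency degree~\(g\).

\begin{proposition}
  \label{thm:kernel}
  The kernel of \(H_{G}^{*}(Y_{g})\to H^{*}(N_{g})\) is \(I_{g}\).
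\end{proposition}

\begin{proof}
  The kernel contains \(I_{g}\) by Lemma~\ref{thm:lift}.
  Writing \(z_{S}=\prod_{i\in S}z_{i}\), we note that
  \begin{equation}
    \label{eq:heavy}
    \alpha^{m}z_{S}\in I_{g}\quad\text{if \(m+|S|\ge g\).}
  \end{equation}
  For a non-empty set~\(H\) of handles, let \(N_{H}\subset N_{g}\) be the copy of~\(N_{|H|}\)
  on which all other handles equal \((1,1)\).
  It is dual to~\(z_{S}\), where \(S\) is the complement of~\(H\),
  and \(x_{i}\) and~\(y_{i}\) restrict to zero on it for~\(i\notin H\).
  We first show:
  \begin{equation}
    \label{eq:nonzero}
    \text{For \(m+|S|=g-1\), the class \(\alpha^{m}z_{S}\in H^{*}(N_{g})\) is non-zero and depends only on~\(m\).}
  \end{equation}

  If \(S\) and~\(S'\) differ by exchanging one element, then \(\alpha^{m}(z_{S}+z_{S'})\) is a multiple of a block product.
  This gives the independence of~\(S\).

  Thaddeus~\cite{Thaddeus} has shown that the trace of the holonomy along a non-separating simple loop,
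  such as~\(a_{i}\), is a perfect Morse--Bott function on~\(N_{g}\).
  Its critical manifolds are a torus of dimension~\(2g-2\) and the two extrema \(\{A_{i}=\pm1\}\),
  which are \(S^{3}\)-bundles over~\(N_{g-1}\) with the section~\(B_{i}=1\).
  All these spaces have torsion-free integral cohomology~\cite{AB}, so the function is perfect over~\(\Z_{2}\), too.
  It follows that
  \begin{equation}
    \label{eq:bN}
    b(N_{g})=4\,b(N_{g-1})+4^{g-1}=g\,4^{g-1}
  \end{equation}
  and that \(H^{*}(N_{g})\) surjects onto the cohomology of~\(\{A_{i}=1\}\), hence onto that of~\(N_{g-1}\).
  By iteration and duality, the Gysin map \(H^{*}(N_{H})\to H^{*}(N_{g})\) is injective for all~\(H\).
  For~\eqref{eq:nonzero} it thus remains to see that \(\alpha^{h-1}\ne0\) in~\(H^{*}(N_{h})\).
  On a curve of genus~\(h\), the non-split extensions of~\(\OO(p)\) by~\(\OO\) are stable and form a family over~\(\CP^{h-1}\).
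  At a point of the curve this family restricts to~\(\OO(1)\oplus\OO\).
  So \(\alpha\) pulls back to the hyperplane class, and \eqref{eq:nonzero} follows.

  We now prove the proposition by induction on~\(g\), the case \(g=1\) being clear.
  Let \(f\) be a homogeneous element of the algebra~\eqref{eq:exterior} that vanishes on~\(N_{g}\). Fix \(i\) and write
  \begin{equation}
    f=f_{0}+x_{i}f_{1}+y_{i}f_{2}+z_{i}f_{3},
  \end{equation}
  where \(f_{0},\dots,f_{3}\) do not involve the \(i\)-th handle.
  The cohomology of \(\{A_{i}=1\}\subset N_{g}\) is free over~\(H^{*}(N_{g-1})\) with basis \(1\),~\(y_{i}\),
  and \(x_{i}\) restricts to zero. Hence \(f_{2}\) vanishes on~\(N_{g-1}\).
  The subspace \(\{B_{i}=1\}\) is also an \(S^{3}\)-bundle over~\(N_{g-1}\):
  the projection conjugates the handles after the \(i\)-th by~\(A_{i}\) and omits the \(i\)-th.
  It respects the classes \(x_{j}\) and~\(y_{j}\) for~\(j\ne i\), so \(f_{1}\) vanishes on~\(N_{g-1}\) as well.
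  By induction, \(x_{i}f_{1}\) and~\(y_{i}f_{2}\) lie in~\(I_{g}\), and we may delete these terms.
  Having done so for all~\(i\), we are left with
  \begin{equation}
    f=\sum_{k}\alpha^{m_{k}}P_{k},\qquad 2m_{k}+6k=\deg f,
  \end{equation}
  where \(P_{k}\) is a square-free form of degree~\(k\) in~\(z_{1},\dots,z_{g}\).

  Let \(k\) be maximal with \(P_{k}\ne0\), and put \(m=m_{k}\).
  It suffices to prove \(\alpha^{m}P_{k}\in I_{g}\), for we can then delete this term and repeat.
  By~\eqref{eq:heavy} we may assume \(t=g-1-k-m\ge0\).
  Let \(H\) be a set of at least \(g-t\)~handles.
  Restrict \(f\) to~\(N_{H}\) and multiply by~\(\alpha^{|H|-1-k-m}\).
  The terms with index~\(k'<k\) disappear by~\eqref{eq:heavy} because \(k'+m_{k'}>k+m\).
  So \eqref{eq:nonzero}, applied to~\(N_{H}\), shows that \(P_{k}\) contains an even number of monomials~\(z_{S}\) with~\(S\subset H\).
  This means that \(P_{k}\in V(g,k,t)\).
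  The spanning products from Lemma~\ref{thm:design} involve \(k+t+1=g-m\) handles.
  After multiplication by~\(\alpha^{m}\) they are multiples of block products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
  Let \(C\) be an M-curve and \(\Lambda=L^{2}\) with \(L\) real. In this part we allow \(g=2\).
  Tensoring with~\(L\) identifies \(M\) equivariantly with~\(M(2,\Lambda)\).

  We first show that \(M^{s}\) is maximal.
  By Lemma~\ref{thm:cells}, the map \(H_{\Gamma}^{*}(Y_{g})\to H^{*}(X^{s})\) is onto.
  Hence \(X^{s}\) is maximal, and \(H_{\Gamma}^{*}(Y_{g})\to H_{\sigma}^{*}(X^{s})\) is onto by induction on the degree.
  Consider the restriction
  \begin{equation}
    \varphi\colon H_{\sigma}^{*}(X^{s})\to H_{\sigma}^{*}(X^{s}\setminus M^{s})=H_{\sigma}^{*}(N_{g}).
  \end{equation}
  Multiplication by~\(\rho\) is injective on its source and target, hence on~\(\ker\varphi\).
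  We claim that it is injective on~\(\coker\varphi\).
  Assume that \(v\in H_{\sigma}^{*}(N_{g})\) and that \(\rho v\) is the image of~\(u\in H_{\Gamma}^{*}(Y_{g})\).
  The restriction of~\(u\) to~\(H_{G}^{*}(Y_{g})\) vanishes on~\(N_{g}\), so it lies in~\(I_{g}\) by Proposition~\ref{thm:kernel}.
  By Lemma~\ref{thm:lift} we can write \(u=u_{0}+\rho u_{1}\), where \(u_{0}\) maps to zero in~\(H_{\sigma}^{*}(N_{g})\).
  Cancelling \(\rho\), we find that \(v\) is the image of~\(u_{1}\), as claimed.
  Up to degree shifts, the Thom isomorphism gives an exact sequence of \(\Z_{2}[\rho]\)-modules
  \begin{equation}
    \label{eq:thom}
    0\to\coker\varphi\to H_{\sigma}^{*}(M^{s})\to\ker\varphi\to0.
  \end{equation}
  Therefore \(M^{s}\) is maximal by Proposition~\ref{thm:criterion}.

  By Poincar\'e duality for~\(M^{s}\) and its fixed point set,
  the one-point compactification~\(M/K\) is maximal, too. So all classes in~\(H^{*}(M,K)\) extend.
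  By Lemma~\ref{thm:kummer}, the same then holds for all classes in~\(H^{j}(M)\) with~\(j\ne2\).
  The generator of~\(H^{2}(M)=\Z_{2}\) is \(\sigma\)-invariant.
  In the Serre spectral sequence of the Borel construction, \(d_{2}\) vanishes on it because \(H^{1}(M)=0\),
  and \(d_{3}\) vanishes on it because \(M\) has a fixed point.
  Hence it extends as well, and \(M\) is maximal.

  Conversely, assume that \(M(2,\Lambda)\) is maximal.
  By Theorem~\ref{thm:roots}, which is proved independently below, all square roots of~\(\Lambda\) are real.
  So \(\Lambda\) is the square of a real line bundle, and all \(4^{g}\) points of order at most~\(2\) in~\(\Pic^{0}(C)\) are real.
  If \(C^{\sigma}\) consists of \(n\)~circles, then \(\Pic^{0}(C)^{\sigma}\cong(S^{1})^{g}\times(\Z_{2})^{n-1}\) by~\cite{GH}.
  This forces \(n=g+1\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:betti}]
  We have to compute \(b(M)\). Let \(R=H_{G}^{*}(Y_{g})/I_{g}\).
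  The ideal~\(I_{g}/(w)\) is homogeneous for the degree in~\(\alpha\)
  and, for each~\(i\), for the difference of the degrees in \(x_{i}\) and~\(y_{i}\).
  A homogeneous element of~\eqref{eq:exterior} is the product of one factor \(x_{i}\) or~\(y_{i}\) for each of \(g-h\) handles
  and of some~\(\alpha^{m}P\), where \(P\) is a square-free form of degree~\(k\) in the remaining \(h\)~variables~\(z_{i}\).
  According to the proof of Proposition~\ref{thm:kernel}, it vanishes in~\(R\)
  if and only if \(t=h-1-k-m\) is negative or \(P\in V(h,k,t)\). By Lemma~\ref{thm:design},
  \begin{align*}
    \dim R&=\sum_{h=1}^{g}\binom gh2^{g-h}\sum_{\substack{k,t\ge0\\k+t<h}}\binom{h}{\min(k,t)}
    =\sum_{h=1}^{g}\binom gh2^{g-h}\sum_{0\le2j<h}\bigl(2(h-2j)-1\bigr)\binom hj\\
    &=\sum_{e=1}^{g}(2e-1)\binom{2g}{g-e}
    =\Bigl(g+\frac12\Bigr)\binom{2g}{g}-2^{2g-1}.
  \end{align*}
  For the third equality we have compared the coefficients of~\(\xi^{e}\) in
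  \((2+\xi+\xi^{-1})^{g}=\xi^{-g}(1+\xi)^{2g}\).
  The non-equivariant version of~\eqref{eq:thom} gives \(b(M^{s})=b(X^{s})+b(N_{g})-2\dim R\).
  Since \(H^{*}(M)\to H^{*}(K)\) has rank~\(2\), we also have \(b(M^{s})=b(M)+b(K)-4\).
  Now insert the values from Lemmas \ref{thm:cells} and~\ref{thm:kummer} and from~\eqref{eq:bN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
  In this proof \(M=M(r,\Lambda)\), and \(M^{s}\) is its stable locus. Put
  \begin{equation}
    s=r/q,\qquad j=s\,(q^{2}-1),\qquad c=(r-1)(g-1).
  \end{equation}
  Our assumptions give \(c\ge2\) and \(j\le2c-1\).
  Indeed, \(3r/2\le4r-5\) for~\(r\ge2\), and \(15r/4\le6r-7\) for~\(r\ge4\).

  The variety~\(M\) has complex dimension \(D=(r^{2}-1)(g-1)\).
  The direct sums of bundles of ranks \(r_{1}\) and~\(r_{2}\) form a subvariety of codimension \(2r_{1}r_{2}(g-1)-1\).
  So \(M\setminus M^{s}\) has real codimension at least~\(4c-2>j+1\), and the equivariant map
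  \begin{equation}
    H_{2D-j}(M)\to H_{2D-j}^{\BM}(M^{s})\cong H^{j}(M^{s})
  \end{equation}
  is onto. It therefore suffices to show that \(\sigma\) acts non-trivially on~\(H^{j}(M^{s})\).

  Since \(C^{\sigma}\ne\emptyset\), the involution~\(\sigma\) lifts to an anti-holomorphic involution of~\(\Lambda\),
  and we fix an invariant metric. Consider \(E=\Lambda\oplus\OO^{r-1}\) as a smooth Hermitian bundle.
  Let \(\cA\) be the affine space of unitary connections on~\(E\) that induce the Chern connection on~\(\Lambda\),
  and let \(\cG\) be the group of unitary automorphisms of determinant~\(1\) modulo its centre.
  Then \(\sigma\) acts compatibly on \(\cA\) and~\(\cG\).
  The open set~\(\cA^{s}\) of connections defining stable bundles satisfies \(H_{\cG}^{*}(\cA^{s})=H^{*}(M^{s})\), see~\cite{AB}.
  Its complement has complex codimension at least~\(c\), and \(\cA^{s}\) is \((2c-2)\)-connected
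  by Daskalopoulos--Uhlenbeck~\cite{DU}. (Fixing the determinant only removes an affine factor.)
  Hence \(H_{\cG}^{j}(\cA)\) injects into~\(H^{j}(M^{s})\), and we have to find a class in~\(H_{\cG}^{j}(\cA)\) that is not invariant.

  Any \(q\)-th root~\(L\) of~\(\Lambda\) inherits a metric and a connection.
  Choose a smooth unitary isomorphism \(E\cong(L\oplus\OO^{s-1})\otimes\C^{q}\) compatible with the determinants.
  It yields a point of~\(\cA\) that is fixed by a subgroup~\(PU(q)\subset\cG\), and so a restriction map
  \begin{equation}
    \operatorname{res}_{L}\colon H_{\cG}^{*}(\cA)\to H^{*}(BPU(q)).
  \end{equation}
  Assume that \(L'=\sigma^{*}\bar L\) is not isomorphic to~\(L\).
  The involution transforms a choice of isomorphism for~\(L\) into one for~\(L'\).
  It is thus enough to construct a class~\(u\) of degree~\(j\)
  with \(\operatorname{res}_{L}u\ne0\) and \(\operatorname{res}_{L'}u=0\) for all choices.

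  The connections on \(L\) and~\(L'\) differ by a non-trivial flat line bundle.
  So there is a loop along which they have holonomies \(\kappa\ne\kappa'\), where \(\kappa^{q}=(\kappa')^{q}\).
  Holonomy along this loop is a map from~\(\cA\) to
  \begin{equation}
    Y=\{\,U\in U(r)\mid\det U=\kappa^{q}\,\},
  \end{equation}
  equivariant with respect to the evaluation \(\cG\to PU(r)\) at the base point.
  Let \(T_{\kappa}\subset(S^{1})^{s}\) be the set of tuples with product~\(\kappa\), and define
  \begin{equation*}
    f\colon W=U(r)\times_{U(q)\wr S_{s}}T_{\kappa}\to Y,
    \qquad
    [h,\zeta]\mapsto h\,\bigl(\diag(\zeta)\otimes1_{q}\bigr)\,h^{-1}.
  \end{equation*}
  This is a \(PU(r)\)-map between closed manifolds, and \(\dim Y-\dim W=j\).
  Let \(u\) be the pull-back to~\(\cA\) of the Gysin class \(f_{!}(1)\in H_{PU(r)}^{j}(Y)\).

  The classes \(\operatorname{res}_{L}u\) and~\(\operatorname{res}_{L'}u\) are the restrictions of~\(f_{!}(1)\)
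  to \(PU(q)\)-fixed points \(U\otimes1_{q}\), where \(U\in U(s)\) has determinant \(\kappa\) or~\(\kappa'\), respectively.
  The matrices with a given determinant form a connected set, so we may assume that \(U\) has distinct eigenvalues.
  If \(\det U=\kappa'\), then \(U\otimes1_{q}\) is not in the image of~\(f\). Hence \(\operatorname{res}_{L'}u=0\).
  If \(\det U=\kappa\), then \(f\) is an embedding over a neighbourhood of~\(U\otimes1_{q}\),
  and the normal space at this point is \(\mathfrak{su}(q)^{s}\).
  Hence \(\operatorname{res}_{L}u\) is the \(s\)-th power of the mod~\(2\) Euler class of the adjoint representation of~\(PU(q)\).

  The \(q^{2}\) tensor products of Pauli matrices (including the identity) define an elementary abelian \(2\)-subgroup \(P\subset PU(q)\).
  As a \(P\)-module, \(\mathfrak{su}(q)\) is the sum of all non-trivial real characters.
  So \(\operatorname{res}_{L}u\) restricts to a product of non-zero linear forms in the polynomial ring~\(H^{*}(BP)\)
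  and does not vanish.
  Thus \(\sigma\) acts non-trivially on~\(H_{2D-j}(M)\), and \(M\) is not maximal by Proposition~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:never}]
  The involution of the torus~\(\Pic^{0}(C)\) is anti-holomorphic,
  so its lattice contains a primitive eigenvector with eigenvalue~\(-1\).
  A quarter of this vector is a non-real line bundle~\(\eta\) of order~\(4\).
  If \(L\) is a fourth root of~\(\Lambda\), then \(L\) and~\(L\otimes\eta\) cannot both be real.
  Now apply Theorem~\ref{thm:roots}.
\end{proof}

\end{document}
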